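\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\pc}{\mathrm{pc}}

\title{Soft Tree Containment in Linear Time\\ on Tree-Child Networks and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic network softly displays a tree $T$ if it displays a refinement of $T$. In the symmetric variant, it suffices that some displayed tree and $T$ have a common refinement. Ugurlu and Zhang recently decided both problems in polynomial time on tree-child networks of unrestricted degrees, with bounds that are cubic already on binary networks. They asked whether a larger class is tractable.

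We decide both problems in linear time on all tree-child networks. We then classify reticulation-visible networks by the number of invisible parents that a reticulation may have, which is zero exactly for tree-child networks. Soft display is decided in linear time when this number is one and in expected linear time when it is two; for three it is known to be NP-complete. The symmetric variant is NP-complete already for one. Our results also reduce the bound for binary reticulation-visible networks from cubic to linear.
\end{abstract}

\section{Introduction}

Hybridization, recombination and horizontal gene transfer join lineages that had diverged earlier. Histories that contain such events are modelled by rooted phylogenetic networks, in which a reticulation has several parents~\cite{huson}. A single gene is still expected to follow a tree. Checking a network $N$ against a gene tree $T$ therefore leads to the Tree Containment Problem: can one incoming edge be kept at each reticulation of $N$ so that what remains is, after tidying, the tree $T$?

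The problem is NP-complete~\cite{kanj}. Van Iersel, Semple and Steel~\cite{iss} solved it in polynomial time on binary tree-child networks. Polynomial algorithms for reticulation-visible networks followed~\cite{bs,gdz}, and then linear ones~\cite{gunawan,weller}. Janssen and Murakami~\cite{jm} obtained linear time by cherry picking on tree-child networks with binary tree nodes.

A multifurcation, or polytomy, in an estimated tree usually records a lack of data. Soft display accounts for this by letting the network resolve the polytomies of $T$. Its symmetric variant lets the polytomies of $N$ be resolved too, and the two notions agree when the tree nodes of $N$ are binary. For reticulation-visible networks on $n$ taxa, Bentert, Mal\'{\i}k and Weller~\cite{bmw,bw} gave an $O(n^3)$ algorithm at reticulation indegree two and proved NP-hardness at indegree three. Bruchhold and Weller~\cite{bruchhold} gave an algorithm for arbitrary networks that is exponential in the scanwidth and the outdegrees.

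The closest work to ours is that of Ugurlu and Zhang~\cite{uz}, who treat tree-child networks with no bound on the degrees. With $d_\Sigma$ denoting the sum of the reticulation indegrees, they decide soft display in $O(|N|+|T|+nd_\Sigma^2)$ time and the symmetric variant in $O(|N|+|T|+n|N|(d_\Sigma+1))$ time. They leave open whether some superclass of the tree-child networks admits a polynomial algorithm.

We improve both bounds to linear time and answer this question. A vertex is \emph{visible} if it lies on every path from the root to some leaf. Let $\cV_i$ be the class of networks in which every reticulation is visible and has at most $i$ invisible parents. Then $\cV_0$ is the class of tree-child networks, and $\cV_2$ contains every reticulation-visible network of reticulation indegree two. No class $\cV_i$ restricts the degrees. Our contributions are the following.

\begin{itemize}
\item Linear time on tree-child networks. Soft display and symmetric soft display are both decided in $O(|N|+|T|)$ time (Theorem~\ref{thm:tc}).

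\item Soft display beyond tree-child networks. On $\cV_2$, a randomized algorithm that never errs decides soft display in expected $O(|N|+|T|)$ time. A deterministic version takes $O(|N|\log|N|)$ time. It takes $O(|N|+|T|)$ time on $\cV_1$ and at reticulation indegree two (Theorem~\ref{thm:main}).

\item Hardness of the symmetric variant. Symmetric soft display is NP-complete on $\cV_1$ (Theorem~\ref{thm:hard}). With the known hardness of soft display on $\cV_3$, this classifies both problems on every class $\cV_i$ (Corollary~\ref{cor:dich}).
\end{itemize}

Our tree-child algorithm extends the cherry picking of~\cite{jm} to polytomies. Like the algorithms of~\cite{gdz,weller}, it places as much of $T$ as possible below a visible vertex. The algorithm for $\cV_2$ records, for each subtree of $T$, the lowest vertices at which it can be placed. Weller~\cite{weller} used such vertices for multi-labelled trees, and Bentert et al.~\cite{bmw,bw} combined them with $2$-SAT to handle polytomies. We show that in $\cV_2$ there are at most two such vertices whatever the indegrees are, and that all the resulting $2$-SAT instances have linear total size. Table~\ref{tab} lists the old and the new bounds.

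Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:tc} and~\ref{sec:main} present the two algorithms, Section~\ref{sec:sym} proves hardness of the symmetric variant, and Section~\ref{sec:disc} states what remains open. The appendix contains the running-time analysis for Section~\ref{sec:main}.

\begin{table}[H]
\centering\small
\caption{Soft Tree Containment for an arbitrary tree $T$ on the taxa of $N$. A blank entry means no restriction. Since $|T|=O(|N|)$, the term $|T|$ is omitted.}
\label{tab}
\medskip
\begin{tabular}{@{}lllccl@{}}
\toprule
 & Display & Class & Tree nodes & In-deg. & Time\\
\midrule
\cite{bmw} & both & reticulation-visible & binary & $2$ & $O(n^3)$\\
\cite{bmw,bw} & both & reticulation-visible & binary & $3$ & NP-complete\\
\cite{uz} & soft & tree-child & & & $O(|N|+nd_\Sigma^2)$\\
\cite{uz} & symmetric & tree-child & & & $O(n|N|(d_\Sigma+1))$\\
\midrule
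Thm.~\ref{thm:tc} & both & tree-child ($\cV_0$) & & & $O(|N|)$\\
Thm.~\ref{thm:main} & soft & reticulation-visible & & $2$ & $O(|N|)$\\
Thm.~\ref{thm:main} & soft & $\cV_1$ & & & $O(|N|)$\\
Thm.~\ref{thm:main} & soft & $\cV_2$ & & & $O(|N|)$ expected\\
Thm.~\ref{thm:hard} & symmetric & $\cV_1$ & & $3$ & NP-complete\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n\ge2$ taxa. A \emph{network} $N$ on $X$ is a directed acyclic graph without parallel edges that has a single source, the \emph{root}, of outdegree one. Each other vertex is a \emph{leaf} (indegree one, outdegree zero), a \emph{tree node} (indegree one, outdegree at least one), or a \emph{reticulation} (indegree at least two, outdegree one). The leaves are identified with the taxa. Admitting tree nodes with one child only enlarges the set of inputs. We write $|N|$ for the number of vertices and edges, and $u\preceq v$ if $u$ is reachable from $v$. Running times refer to a word RAM with words of $\Theta(\log|N|)$ bits.

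\subsection{Clusters and tree display}

A \emph{phylogenetic tree} $T$ is a network without reticulations whose tree nodes have at least two children. The \emph{cluster} $L(t)$ of a vertex $t$ is the set of leaves below it, and $\cC(T)$ is the set of clusters. A family of sets is \emph{laminar} if any two members are nested or disjoint. A nonempty set $K\subseteq X$ is \emph{compatible} with $T$ if $\cC(T)\cup\{K\}$ is laminar. Equivalently, $K$ is the union of the clusters of some children of one vertex of $T$.

A \emph{switching} $f$ chooses a parent $f(r)$ for each reticulation $r$. Deleting the other incoming edges of the reticulations leaves a spanning tree $f(N)$. Let $L_f(v)$ be the set of leaves of $N$ below $v$ in $f(N)$. The nonempty sets $L_f(v)$ are the clusters of the displayed tree $T(N,f)$. For a phylogenetic tree $T$ on $X$, we say that
\begin{itemize}
\item $N$ \emph{softly displays} $T$ if $\cC(T)\subseteq\cC(T(N,f))$ for some $f$;
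\item $N$ \emph{symmetrically softly displays} $T$ if $\cC(T)\cup\cC(T(N,f))$ is laminar for some $f$.
\end{itemize}
These are the cluster formulations of~\cite[Theorem~8 and Proposition~31]{uz}. In either problem, such an $f$ is called a \emph{solution}.

\subsection{Visibility}

A vertex $u$ \emph{dominates} $v$ if every path from the root to $v$ contains $u$, and it does so \emph{strictly} if moreover $u\ne v$. The dominators of a vertex form a chain under domination. Let $D(u)$ be the set of leaves dominated by $u$, so that $u$ is visible if and only if $D(u)\ne\varnothing$.

\begin{lemma}\label{lem:dom}
Suppose that $u$ dominates $z$.
\begin{enumerate}
\item[(i)] If $Q$ is a path from $v$ to $z$, then $u$ lies on $Q$ or strictly dominates $v$.
\item[(ii)] Every vertex $v$ on a path from $u$ to $z$ satisfies $D(v)\subseteq D(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), append $Q$ to any path from the root to $v$; the result contains $u$. For (ii), apply (i) to the part of the path from $v$ to $z$. By acyclicity, $u$ dominates $v$.
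\end{proof}

A network is \emph{tree-child} if each non-leaf vertex has a child that is not a reticulation. This holds if and only if all vertices are visible~\cite[Lemma~2]{crv}, so tree-child networks lie in $\cV_0$. Conversely, the parent of a visible vertex of indegree one is visible. Hence a $\preceq$-minimal invisible vertex is the parent of a reticulation, and no network in $\cV_0$ has such a vertex. Thus $\cV_0$ is exactly the class of tree-child networks.

\section{Soft display in a tree-child network}\label{sec:tc}

We treat the two problems together. The algorithm replaces the tree nodes of $N$ by leaves, from the bottom up. In this section only, a reticulation keeps its name when its indegree drops to one.

Let $N$ be tree-child, and let $v$ be a tree node with no other tree node below it. Each child of $v$ is a leaf or a reticulation whose child is a leaf, and at least one child $x$ is a leaf. Let $B$ be the set of leaves below $v$. Let $A\subseteq B$ consist of the leaf children of $v$ and the children of the reticulations whose only parent is $v$. Every switching satisfies $A\subseteq L_f(v)\subseteq B$. Define $C\subseteq B$ as follows.
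\begin{itemize}
\item For soft display, $C$ consists of $x$ and the leaves of $B$ that are siblings of $x$ in $T$.
\item For the symmetric variant, let $c$ be the topmost non-root vertex of $T$ with $x\in L(c)\subseteq B$. Then $C$ is the union of the clusters $L(c')\subseteq B$, where $c'$ is $c$ or a sibling of $c$.
\end{itemize}
In both cases $C$ is compatible with $T$. In the second case, $C$ includes every subset of $B$ that contains $x$ and is compatible with $T$.

If $A\subseteq C$, we form a smaller instance $(N',T')$ on $X'=X\setminus(C\setminus\{x\})$. Delete from $N$ the leaves in $C\setminus\{x\}$ and the reticulations that are their parents. Delete the remaining edges from $v$ to reticulations, and replace $v$ and $x$ by the single leaf $x$. Every remaining reticulation still has a parent, and $N'$ is tree-child. Let $T'$ be the restriction of $T$ to $X'$.

\begin{lemma}[Reduction]\label{lem:reduce}
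If $A\not\subseteq C$, then $(N,T)$ has no solution. Otherwise it has a solution if and only if $(N',T')$ has one. Every solution of $(N',T')$ extends to $(N,T)$ by choosing the parent $v$ at the deleted reticulations.
\end{lemma}

\begin{proof}
Let $f$ be a solution of $(N,T)$. We claim that $L_f(v)\subseteq C$. In the symmetric variant, this holds because $L_f(v)$ contains $x$ and is compatible with $T$. For soft display, let $y\in L_f(v)\setminus\{x\}$. A cluster of $T(N,f)$ with two or more elements contains both of $x,y$ or neither. The same is then true in $T$, so $x$ and $y$ are siblings in $T$. This proves the claim, and $A\subseteq C$ follows.

By the claim, $f$ induces a switching $f'$ of $N'$. The clusters of $T(N',f')$ are the nonempty intersections of those of $T(N,f)$ with $X'$, and likewise for $T'$ and $T$. Intersecting with $X'$ preserves inclusion of families and laminarity, so $f'$ is a solution.

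Conversely, let $A\subseteq C$, let $f'$ be a solution of $(N',T')$, and let $f$ be its extension. For $K\subseteq X'$, put $K^+=K\cup C$ if $x\in K$, and $K^+=K$ otherwise. The clusters of $T(N,f)$ are the sets $K^+$ with $K\in\cC(T(N',f'))$, together with the singletons in $C$. Since $C$ is compatible with $T$, each cluster of $T$ is either a proper subset of $C$ or equals $K^+$ for some $K\in\cC(T')$.

A cluster of the first kind is nested with or disjoint from every cluster of $T(N,f)$, and for soft display it is a singleton. A cluster of the second kind inherits the required property from $K$, because $K\mapsto K^+$ preserves inclusion and disjointness. Hence $f$ is a solution.
\end{proof}

\begin{algorithm}[H]
\caption{Soft and Symmetric Soft Tree Containment on a tree-child network.}\label{alg:tc}
\begin{algorithmic}
\For{each tree node $v$ of $N$, in reverse topological order}
\State choose a leaf child $x$ of $v$, and compute $A$, $B$ and $C$;
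\State \textbf{if} $A\not\subseteq C$ \textbf{then} return `No';
\State set $f(r)\gets v$ for each reticulation $r$ whose child lies in $C$, and replace $(N,T)$ by $(N',T')$;
\EndFor
\State return `Yes' and $f$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness of Algorithm~\ref{alg:tc}]\label{thm:tc}
On a tree-child network of arbitrary degrees, Algorithm~\ref{alg:tc} decides soft display, and symmetric soft display, in $O(|N|+|T|)$ time. It returns a solution if there is one.
\end{theorem}

\begin{proof}
When no tree node is left, the network and the tree both consist of the root and one leaf. Correctness therefore follows from Lemma~\ref{lem:reduce}.

We maintain the indegrees in $N$ and the numbers of children in $T$, with doubly linked adjacency lists. The sets $A$ and $B$ are then found in $O(|B|)$ time, and so is $C$ for soft display. For the symmetric variant, mark the leaves of $B$ in $T$, and mark a tree node as soon as all its children are marked, keeping a list of marked children at each vertex. Fewer than $2|B|$ vertices become marked, and $c$ and $C$ can be read off from the marks.

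Clearing the marks and updating $T$ also take $O(|B|)$ time. Finally, $|B|$ is at most the original outdegree of $v$, and each edge of $N$ is deleted at most once.
\end{proof}

\section{Soft display beyond tree-child networks}\label{sec:main}

Throughout this section, $N\in\cV_2$. Its invisible vertices are tree nodes, so they induce a forest, the \emph{invisible forest}. Fix a numbering $\sigma$ of the vertices in which every child has a smaller number than its parents. The words \emph{higher} and \emph{lower} refer to $\sigma$.

An edge $e$ \emph{hangs from} $v$ if some path that starts at $v$ and ends with $e$ has only invisible inner vertices. Every edge hangs from exactly one visible vertex, its \emph{base}. Two edges \emph{clash} if they are equal, or if one has an invisible head from which the other hangs. Clashing edges have the same base. An edge is \emph{free} if both its ends are visible, and it then clashes only with itself.

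The \emph{principal child} $\pc(d)$ of a visible non-leaf vertex $d$ is the highest visible vertex that $d$ strictly dominates. The sequences $d,\pc(d),\pc(\pc(d)),\dots$ play a role similar to that of the principal paths in~\cite{uz}.

\begin{lemma}\label{lem:pc}
Every edge entering $\pc(d)$ has base $d$. In particular, $\pc$ is injective, and $\pc(d)$ has indegree at most three.
\end{lemma}

\begin{proof}
Let $b$ be the base of such an edge. As $b$ is visible and higher than $\pc(d)$, it is not strictly dominated by $d$. By Lemma~\ref{lem:dom}(i), $d$ lies on the path from $b$ to $\pc(d)$ whose inner vertices are invisible, so $d=b$. Hence $d$ is the only possible visible parent of $\pc(d)$.
\end{proof}

\subsection{Hosts of a subtree}

Let $t$ be a non-root vertex of $T$. Consider a subgraph $S$ of $N$ that is a tree directed away from a vertex $v$ and whose sinks are exactly the leaves in $L(t)$. For $s\in S$, let $S_s$ be the subtree rooted at $s$, and let $L_S(s)$ be its set of sinks. We call $S$ an \emph{embedding of $t$ at $v$}, and $v$ a \emph{host} of $t$, if
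\begin{enumerate}
\item[(E1)] for every $t'\preceq t$, some $s\in S$ has $L_S(s)=L(t')$; and
\item[(E2)] every $s\in S$ has $D(s)\subseteq L(t)$.
\end{enumerate}

Let $t_0$ be the child of the root of $T$. If $f$ is a solution, then deleting from $f(N)$ the vertices that reach no leaf gives an embedding of $t_0$. Conversely, any switching that keeps the edges of an embedding of $t_0$ is a solution. So $N$ softly displays $T$ if and only if $t_0$ has a host.

Let $\Vis(t)$ be the set of visible vertices $w$ with $D(w)\subseteq L(t)$. Write $v\le_t u$ if there is a path from $u$ to $v$ all of whose vertices are invisible or lie in $\Vis(t)$. Let $P(t)$ be the set of hosts of $t$ that are minimal under $\le_t$.

\begin{lemma}\label{lem:basic}
Let $S$ be an embedding of $t$ at $v$.
\begin{enumerate}
\item[(i)] Every vertex of $\Vis(t)$ lies in $S$ or strictly dominates $v$.
\item[(ii)] If $t'\preceq t$ and $L_S(s)=L(t')$, then $S_s$ is an embedding of $t'$.
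\item[(iii)] If $v\le_t u$, then $u$ is a host of $t$. Moreover, $v\le_t u$ for every $u\in\Vis(t)$ that dominates $v$.
\item[(iv)] List the vertices of $\Vis(t)$ that are not lower than $v$ as $w_1,w_2,\dots$, from the highest down. Then $w_{i+1}=\pc(w_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in\Vis(t)$, apply Lemma~\ref{lem:dom}(i) to the path in $S$ from $v$ to a leaf of $D(w)$.

(ii) Condition (E1) is inherited. Let $z\in S_s$ and $x\in D(z)\subseteq L(t)$. As $z$ does not strictly dominate $v$, it lies on the path in $S$ from $v$ to $x$. So $x\in L_S(z)\subseteq L(t')$, which is (E2).

(iii) Put the path from $u$ to $v$ in front of $S$. The second claim is Lemma~\ref{lem:dom}(ii).

(iv) By (i), all $w_i$ dominate $v$, so $w_i$ strictly dominates $w_{i+1}$. Hence $\pc(w_i)$ is lower than $w_i$ and not lower than $w_{i+1}$. It lies in $\Vis(t)$, so it equals $w_{i+1}$.
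\end{proof}

\begin{lemma}[Two hosts]\label{lem:two}
Suppose that $t$ has a host.
\begin{enumerate}
\item[(i)] All embeddings of $t$ at vertices of $P(t)$ have the same set $U(t)$ of visible vertices. For each $q\in P(t)$, we have $U(t)=\{w\in\Vis(t):\sigma(w)\le\sigma(q)\}$.
\item[(ii)] $P(t)$ consists of one visible vertex or of at most two invisible vertices. It contains no reticulation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ and $S'$ be embeddings at $q,q'\in P(t)$. A visible vertex $w$ of $S$ outside $S'$ would strictly dominate $q'$, by Lemma~\ref{lem:basic}(i). Then $q'<_t w\le_t q$, contrary to the minimality of $q$. The formula for $U(t)$ follows from Lemma~\ref{lem:basic}(i).

(ii) If a reticulation is a host, then so is its child, so no reticulation is minimal. Let $w$ be the highest vertex of $U(t)$. If some $q\in P(t)$ is visible, then $q=w$. As $w\le_t q'$ for all $q'\in P(t)$, we get $P(t)=\{w\}$.

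Otherwise, in an embedding at $q\in P(t)$, the path from $q$ to $w$ has no visible vertex before $w$. So $q$ is equal to or an ancestor of a parent of $w$ in the invisible forest. The vertex $w$ has at most two invisible parents, and two hosts above the same vertex of this forest are comparable under $\le_t$. Hence $|P(t)|\le2$.
\end{proof}

\subsection{Linking the hosts of the children}

For a leaf $t$, we have $P(t)=\{t\}$. Now fix a tree node $t$ of $T$. By Lemma~\ref{lem:basic}(ii), we may assume that every child $c$ of $t$ has a host. Put
\[
W=\Vis(t)\setminus\bigcup_c U(c),\qquad Z_v=\{w\in W:\sigma(w)<\sigma(v)\}.
\]
The sets $W$ and $U(c)$ are pairwise disjoint.

The \emph{items} are the children of $t$ and the vertices of $W$. The \emph{slots} of a child $c$ are the edges entering $P(c)$, and the slots of $w\in W$ are the edges entering $w$. By Lemma~\ref{lem:two} and the definition of $\cV_2$, each item has at most two slots that are not free. No free edge is a slot of two items.

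Let $v$ be invisible or in $W$, and let $Z\subseteq W\setminus\{v\}$. A \emph{linkage} for $(v,Z)$ selects one slot for each child of $t$ and each vertex of $Z$. The slots selected for distinct items must not clash, and each must hang from a vertex of $Z\cup\{v\}$.

\begin{lemma}[Linkage]\label{lem:link}\leavevmode
\begin{enumerate}
\item[(a)] If $(v,Z)$ has a linkage, then $t$ has an embedding at $v$ that contains no vertex of $W\setminus(Z\cup\{v\})$.
\item[(b)] If $v$ is a host of $t$, then $v$ is invisible or in $W$, all vertices of the sets $U(c)$ are lower than $v$, and $(v,Z_v)$ has a linkage.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each selected slot, belonging to an item $y$, take a path $Q_y$ with invisible inner vertices that starts in $Z\cup\{v\}$ and ends with this slot. For each child $c$, let $q_c\in P(c)$ be the head of its slot, and take an embedding $S^c$ of $c$ at $q_c$. Let $S$ be the union of all $Q_y$ and $S^c$.

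Every vertex of $S$ other than $v$ has an incoming edge in $S$. A vertex with two incoming edges would be a reticulation. It would be visible, and so not an inner vertex of any $Q_y$. But a reticulation in $W$ lies in no $S^c$ and ends at most one $Q_y$. A reticulation in $U(c)$ lies in no other $S^{c'}$, and it ends no $Q_y$ by Lemma~\ref{lem:two}(ii). So all indegrees in $S$ are at most one, and by acyclicity $S$ is a tree rooted at $v$.

The path in $S$ from $v$ to $q_c$ is a concatenation of paths $Q_w$ with $w\in Z$, followed by $Q_c$. Let $c'\ne c$. The vertex $q_{c'}$ is not in $Z$, and it is not $v$ because it has an incoming edge in $S$. If it were an inner vertex of one of these paths, or equal to $q_c$, then the slot of $c'$ would clash with the last edge of that path. Hence the vertices $q_c$ are pairwise incomparable in $S$.

All visible vertices of $S$ lie in $\Vis(t)$, so the leaves of $N$ in $S$ are those of $L(t)$. It follows that each vertex of $S^c$ has the same leaves below it in $S$ as in $S^c$. Deleting the vertices of $S$ that reach no leaf gives the required embedding.

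(b) Let $S$ be an embedding of $t$ at $v$. For each child $c$, choose $s_c\in S$ with $L_S(s_c)=L(c)$. These vertices differ from $v$ and are pairwise incomparable in $S$. By Lemma~\ref{lem:basic}(ii), $s_c$ is a host of $c$. So $c$ has an embedding $S'$ at $s_c$ that consists of a path to some $q_c\in P(c)$ and an embedding at $q_c$.

We claim that $S'$ is disjoint from $S\setminus S_{s_c}$. If not, let $z$ be a common vertex nearest to $s_c$ in $S'$. Then $z$ is entered by different edges in $S$ and in $S'$. So it is a reticulation, and it lies in $\Vis(c)$ by (E2). But $z$ is lower than $s_c$ and not in $S_{s_c}$, which contradicts Lemma~\ref{lem:basic}(i). Therefore, replacing $S_{s_c}$ by $S'$ gives another embedding of $t$ at $v$. We do this for one child after another.

Now each $S_{q_c}$ has the set $U(c)$ of visible vertices, and these are lower than $v$. The visible vertices of $S$ outside these subtrees lie in $W$. Apart from $v$, they are exactly the vertices of $Z_v$, by Lemma~\ref{lem:basic}(i).

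Select the edges of $S$ that enter the vertices $q_c$ and the vertices of $Z_v$. They are distinct, and their tails lie outside all $S_{q_c}$. Going up in $S$ from such an edge to the first vertex that is visible or equal to $v$ shows that the edge hangs from a vertex of $Z_v\cup\{v\}$. The only invisible heads of selected edges are vertices $q_c$. An edge of $S$ that hangs from an invisible $q_c$ lies in $S_{q_c}$, so it is not selected. Hence no two selected edges clash.
\end{proof}

\subsection{Finding the minimal hosts}

A vertex can belong to $W$ for many $t$, so a linear-time algorithm cannot examine all of $W$. We single out the vertices that matter.

A vertex of $W$ is a \emph{leader} if it is not the principal child of a vertex of $W$. As $\pc$ is injective, $W$ splits into \emph{chains} $w,\pc(w),\pc(\pc(w)),\dots$, each beginning with a leader. If $W\ne\varnothing$, its highest vertex is a leader, which we call $g$.

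A non-leader $\pc(d)\in W$ is a \emph{guard} if $d$ is the base of a non-free slot of a child of $t$. Otherwise it is \emph{passive}. By Lemma~\ref{lem:pc}, all slots of a passive vertex $\pc(d)$ have base $d$. They clash with no slot of another item, because the only slots with invisible heads are non-free slots of children.

For an integer $\theta$, let $R(\theta)$ be the following condition. Pairwise non-clashing slots can be selected for the children, the leaders other than $g$, and the guards, in such a way that the slots of the children and the leaders have their bases in $\{w\in W:\sigma(w)\le\theta\}$.

\begin{lemma}[Visible hosts]\label{lem:vis}
The vertex $t$ has a visible host if and only if $R(\theta)$ holds for some $\theta$. The least such $\theta$ is then $\sigma(a)$, where $a$ is the lowest visible host. Any selection for $R(\sigma(a))$ gives a linkage for $(a,Z_a)$, with arbitrary slots at the passive vertices.
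\end{lemma}

\begin{proof}
Let $v$ be a visible host, and take a linkage for $(v,Z_v)$. By Lemmas~\ref{lem:link}(b) and~\ref{lem:basic}(iv), $W\setminus Z_v$ is the part of the chain of $g$ from $g$ to $v$. So all other leaders lie in $Z_v$. Give each guard outside $Z_v$ any slot. The bases of these slots are distinct and higher than $v$, so no clash arises. Thus $R(\sigma(v))$ holds.

Conversely, take a selection for $R(\theta)$. Let $v$ be the highest base of a slot selected for a child or a leader, so that $v\in W$ and $\sigma(v)\le\theta$. A leader other than $g$ is lower than the base of its slot, so its whole chain lies in $Z_v$. Hence $v$ lies on the chain of $g$. It follows that every non-leader $\pc(d)\in Z_v$ has $d\in Z_v\cup\{v\}$.

Drop the guards outside $Z_v$, and give the passive vertices of $Z_v$ arbitrary slots. The result is a linkage for $(v,Z_v)$, so $v$ is a host by Lemma~\ref{lem:link}(a). For $\theta=\sigma(a)$, this forces $v=a$.
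\end{proof}

Let $Z=Z_a$ if $t$ has a visible host, and $Z=W$ otherwise. Let $I$ be the set of invisible vertices $v$ for which $(v,Z)$ has a linkage.

\begin{lemma}[Invisible hosts]\label{lem:invis}
If $I\ne\varnothing$, then $P(t)$ consists of the vertices of $I$ that have no strict descendant in $I$ in the invisible forest. If $I=\varnothing$, then $P(t)=\{a\}$ when $a$ exists, and $P(t)=\varnothing$ otherwise.
\end{lemma}

\begin{proof}
Let $q\in P(t)$ be invisible. By Lemma~\ref{lem:basic}(i) and (iii), the vertices of $W\setminus Z_q$ are hosts, while each $w\in Z_q$ satisfies $w<_t q$ and so is not a host. Hence $Z_q=Z$, and $q\in I$ by Lemma~\ref{lem:link}(b).

Now let $v\in I$, and let $S$ be the embedding given by Lemma~\ref{lem:link}(a). Take a path from $v$ to some $q\in P(t)$ that witnesses $q\le_t v$. A visible vertex $w$ on this path would be a host, and so would lie in $W$. It would also lie in $S$, by Lemma~\ref{lem:basic}(i), and hence in $Z$. But $Z$ contains no host. So the path lies in the invisible forest.

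With Lemma~\ref{lem:two}(ii), these two facts give the first claim. If $I=\varnothing$ and $t$ has a host, then $P(t)$ is a single visible vertex. It is reachable from every host, so it is $a$.
\end{proof}

To test whether $v\in I$, it suffices to select slots for the children and for those vertices of $Z$ that are leaders, guards, or equal to $\pc(a)$. Indeed, by Lemma~\ref{lem:basic}(iv), every other vertex of $Z$ is a passive vertex $\pc(d)$ with $d\in Z$, and any of its slots will do.

Moreover, $I$ is confined to two paths. Let $y_0$ be the highest vertex of $Z$, or any child of $t$ if $Z=\varnothing$. No slot of $y_0$ has its base in $Z$. In a linkage for $(v,Z)$, the slot of $y_0$ therefore hangs from $v$ and has an invisible tail. There are at most two such slots, and $v$ is equal to or an ancestor of one of their tails in the invisible forest.

\subsection{The algorithm}

Finding $a$, and finding the lowest vertex of $I$ on each of the two paths, are problems of the same kind. Slots are withdrawn one at a time, and we ask when a selection first becomes impossible. An item with a free slot imposes no constraint, and any other item has at most two choices. So each stage is a $2$-SAT instance. The appendix shows how to find the critical stage in time proportional to the number of slots.

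\begin{algorithm}[H]
\caption{Soft Tree Containment on a network in $\cV_2$.}\label{alg:main}
\begin{algorithmic}
\State $P(x)\gets\{x\}$ for every leaf $x$ of $T$;
\For{each tree node $t$ of $T$, children first}
\State find the least $\theta$ with $R(\theta)$, and from it the vertex $a$, if it exists; \Comment{Lemma~\ref{lem:vis}}
\State find the lowest vertex of $I$ on each of the at most two paths given by $y_0$;
\State determine $P(t)$, and store the slots selected for each of its vertices; \Comment{Lemma~\ref{lem:invis}}
\State \textbf{if} $P(t)=\varnothing$ \textbf{then} return `No';
\EndFor
\State return `Yes' and a switching assembled from the stored slots.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness of Algorithm~\ref{alg:main}]\label{thm:main}
For $N\in\cV_2$, Algorithm~\ref{alg:main} decides whether $N$ softly displays $T$, and it returns a solution if there is one. It can be implemented in
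\begin{enumerate}
\item[(i)] expected $O(|N|+|T|)$ time, with an answer that is always correct;
\item[(ii)] deterministic $O(|N|\log|N|)$ time;
\item[(iii)] deterministic $O(|N|+|T|)$ time, if no reticulation has both a visible parent and two invisible parents. This covers $\cV_1$ and all reticulation-visible networks of reticulation indegree two.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:vis} and~\ref{lem:invis}, the sets $P(t)$ are computed correctly. If one is empty, then $t_0$ has no host, by Lemma~\ref{lem:basic}(ii). Otherwise $t_0$ has a host, and $N$ softly displays $T$.

To obtain a solution, choose $q\in P(t_0)$ and descend $T$. At a vertex $t$ with chosen host $q$, the stored slots choose a host for each child. They also choose an incoming edge for some reticulations of $Z_q$. The sets $Z_q$ met in this way are disjoint, since $Z_q\subseteq U(t)\setminus\bigcup_cU(c)$. Give all other reticulations arbitrary parents.

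The omitted items are passive, so their slots complete each stored selection to a linkage. By induction and the construction in Lemma~\ref{lem:link}(a), the switching keeps an embedding of $t_0$. The time bounds are proved in Appendix~\ref{app}.
\end{proof}

\begin{corollary}\label{cor:fpt}
Let $N$ be any network, and let $\mathcal B$ be the set of its reticulations that are invisible or have at least three invisible parents. Soft display can be decided in expected $O(|N|\prod_{r\in\mathcal B}d_r)$ time, where $d_r$ is the indegree of $r$. If all reticulations have indegree two, it can be decided in deterministic $O(2^{|\mathcal B|}|N|)$ time.
\end{corollary}

\begin{proof}
Try every choice of parents on $\mathcal B$. Delete the edges not chosen, and then the vertices that reach no leaf. Visible vertices stay visible, so the resulting network is in $\cV_2$, and Theorem~\ref{thm:main} applies.
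\end{proof}

\section{The symmetric variant}\label{sec:sym}

When the tree nodes of $N$ are binary, every $T(N,f)$ is binary and the two notions of display coincide. Theorem~\ref{thm:main} then decides the symmetric variant too. With polytomies in $N$, the situation is different. One visible polytomy can be resolved so as to accommodate several subtrees of $T$, which then compete for its invisible children.

\begin{theorem}\label{thm:hard}
Symmetric Soft Tree Containment is NP-complete on $\cV_1$, even if every reticulation has indegree three.
\end{theorem}

\begin{proof}
A switching is a certificate. For hardness, take a $3$-SAT formula in which each clause has three distinct variables and each variable occurs. Two clauses \emph{disagree on} a variable if it occurs in them with opposite signs.

Introduce a taxon $z_x$ for each variable $x$. For each clause $j$, introduce a set $A_j$ of taxa. It contains two padding taxa, and a taxon $a^x_{jk}$ for every clause $k$ and variable $x$ such that $j$ and $k$ disagree on $x$. The clusters of $T$ are $X$, the singletons and the sets $A_j$.

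In $N$, the child of the root has one child $p_x$ for each variable $x$. The vertex $p_x$ has the leaf $z_x$ as a child. It also has a tree node $v^x_{\{j,k\}}$ as a child for each pair of clauses $j,k$ that disagree on $x$. Each taxon $b\in A_j$ is the child of its own reticulation, which has one parent for each variable $x$ of clause $j$. This parent is $v^x_{\{j,k\}}$ if $b=a^x_{jk}$ for some $k$, and it is $p_x$ otherwise.

The network has polynomial size. Only the vertices $v^x_{\{j,k\}}$ can be invisible, and each reticulation has at most one of them as a parent. So $N\in\cV_1$.

Given a satisfying assignment, choose in each clause $j$ a variable $x(j)$ whose literal is true. Attach every reticulation of $A_j$ to its parent for $x(j)$. Then $L_f(p_x)$ is the union of $\{z_x\}$ and some sets $A_j$. Each $L_f(v^x_{\{j,k\}})$ has at most one element, since $x(j)=x(k)=x$ is impossible when $j$ and $k$ disagree on $x$. All clusters of $T(N,f)$ are thus compatible with $T$.

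Conversely, let $f$ be a solution. As $z_x\in L_f(p_x)$, the set $L_f(p_x)$ contains each $A_j$ that it meets. So each clause $j$ has a variable $x(j)$ with $A_j\subseteq L_f(p_{x(j)})$. Suppose that $x(j)=x(k)=x$ for clauses that disagree on $x$. Then $L_f(v^x_{\{j,k\}})=\{a^x_{jk},a^x_{kj}\}$, which is neither nested with nor disjoint from $A_j$. This is a contradiction. Hence the literals of $x(j)$ in the clauses $j$ can all be made true.
\end{proof}

The proof also applies if symmetric display is defined through binary resolutions, as in~\cite{bmw,bruchhold}. Resolutions that witness such a display yield a solution in our sense~\cite[Lemma~28]{uz}. In the other direction, resolve each $p_x$ so that the children carrying the same set $A_j$ form a subtree, and resolve everything else arbitrarily.

\begin{corollary}\label{cor:dich}
On $\cV_i$, Soft Tree Containment is solvable in polynomial time for $i\le2$ and is NP-complete for $i\ge3$. Symmetric Soft Tree Containment is solvable in linear time for $i=0$ and is NP-complete for $i\ge1$.
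\end{corollary}

\begin{proof}
Soft display is NP-hard on reticulation-visible networks with binary tree nodes and reticulation indegree at most three~\cite[Corollary~3]{bw}, \cite[Proposition~29]{uz}. These networks lie in $\cV_3$. The other claims are Theorems~\ref{thm:tc}, \ref{thm:main} and~\ref{thm:hard}.
\end{proof}

\section{Discussion}\label{sec:disc}

The two tractable cases known before, tree-child networks and reticulation-visible networks of indegree two, have a common explanation. A visible parent offers a reticulation a slot that competes with no other. Only invisible parents create conflicts, and two choices per item lead to $2$-SAT. The class $\cV_1$ also shows that the two readings of soft display differ in complexity: on it, one is decided in linear time and the other is NP-complete.

One gap remains in the running times. If a reticulation has two invisible parents and a visible one, our linear bound holds only in expectation, and the deterministic bound has a logarithmic factor. Randomness enters only in Lemma~\ref{lem:prefix}. A deterministic linear-time algorithm for the longest satisfiable prefix of a $2$-SAT instance would therefore remove it.

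\appendix
\section{Proofs for Section~\ref{sec:main}}\label{app}

\begin{lemma}\label{lem:prefix}
Let $\Phi$ be a conjunction of clauses, and let $C_1,\dots,C_h$ be further clauses. Suppose that there are $m$ clauses in all, each with at most two literals. The least $j\ge0$ for which $\Phi\wedge C_1\wedge\dots\wedge C_j$ is unsatisfiable, if any, can be found in $O(m\log m)$ time, and in expected $O(m)$ time. It can be found in $O(m)$ time if every $C_i$ has at most one literal.
\end{lemma}

\begin{proof}
We may cut the sequence before its first empty clause. Form the implication graph, in which a clause $\ell\vee\ell'$ gives the edges $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$, and a unit clause $\ell$ is read as $\ell\vee\ell$. Stamp the edges from $C_i$ with $i$, and those from $\Phi$ with $0$.

A formula is unsatisfiable if and only if some strong component contains a literal and its negation. This is tested, and a model is found, in linear time~\cite{apt}. Binary search gives the first bound.

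For the third bound, test $\Phi$ first, and suppose that it is satisfiable. It stays satisfiable after adding unit clauses if and only if the literals reachable from these units include no complementary pair. Indeed, the reachable literals are forced, and if they are consistent, a model of $\Phi$ can be used on the other variables~\cite{eis}. The reachable set is maintained in linear total time as the units arrive.

For the second bound, we use a random pivot, as in randomized selection. Let $\tau(\ell)$ be the least $j$ for which $\ell$ and $\neg\ell$ reach each other along edges with stamps at most $j$, or $\infty$ if there is none. We seek $\min_\ell\tau(\ell)$. One value $\tau(\ell)$ is computed in linear time, by inserting the edges in order of their stamps and extending the sets reachable from $\ell$ and from $\neg\ell$.

Start with $b=h+1$, and repeat the following round.
\begin{enumerate}
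\item Delete the edges with stamps at least $b$. Of the others, keep only those inside a strong component that contains a literal and its negation. Discard isolated vertices.
\item If no edge is left, stop. Otherwise pick a remaining edge uniformly at random, and set $b$ to the $\tau$-value of its tail.
\end{enumerate}
A component kept in step~1 is closed under negation, so all its literals have $\tau<b$. Conversely, if $\tau(\ell)<b$, then the closed walk through $\ell$ and $\neg\ell$ that defines $\tau(\ell)$ has survived all rounds so far. Thus step~2 computes the true value of $\tau$. At the end, $b=\min_\ell\tau(\ell)$, or $b=h+1$ if the whole formula is satisfiable.

An edge survives the next round only if its tail has a strictly smaller $\tau$-value than the tail of the sampled edge. So in expectation at most half of the edges survive. Each round takes time linear in the current number of edges, and the expected total is $O(m)$.
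\end{proof}

Define a forest $F$ on the edges of $N$ by making $e'$ a child of $e$ if the head of $e$ is invisible and is the tail of $e'$. Two edges clash if and only if they are equal or one is an ancestor of the other in $F$. Number the edges in a preorder of $F$, taking the trees of $F$ in increasing order of their bases. A list of slots is \emph{sorted} if it follows this numbering.

\begin{lemma}\label{lem:close}
Suppose that we are given some items, a sorted list of $m$ pairs (item, slot) describing their available slots, and a sequence in which some of these pairs are withdrawn. We can find the first stage, if any, at which pairwise non-clashing slots can no longer be selected for all items, together with a selection for the preceding stage. This takes $O(m\log m)$ time, or expected $O(m)$ time. It takes $O(m)$ time if no item has a free slot and two non-free slots.
\end{lemma}

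\begin{proof}
One pass with a stack arranges the pairs with non-free slots in a forest, in which two pairs are comparable if and only if their slots clash. Pairs with the same slot form a path in it.

For each node $s$ of this forest, take variables $x_s$ and $z_s$ and the clause $z_s\to\neg x_s$. If $s$ has the parent $s'$, add $x_{s'}\to z_s$ and $z_{s'}\to z_s$. An assignment to the $x_s$ extends to a model of these clauses if and only if its true nodes are pairwise incomparable.

The \emph{clause of an item} is the disjunction of the at most two variables $x_s$ belonging to it. Include it from the start if the item has no free slot. Otherwise add it when the last free slot of the item is withdrawn. Withdrawing a non-free slot adds the clause $\neg x_s$.

At each stage, the formula is satisfiable if and only if a selection exists. Under the last hypothesis, every added clause has at most one literal. Now apply Lemma~\ref{lem:prefix}, and solve the last satisfiable formula.
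\end{proof}

\begin{proof}[Proof of the time bounds in Theorem~\ref{thm:main}]
\emph{Preprocessing.} The dominator tree of $N$ can be computed in linear time~\cite{dom}. A forest can be prepared in linear time so that lowest common ancestors~\cite{ht} and ancestors at a given depth~\cite{bfc} are found in constant time. We do this for $T$ and for the invisible forest.

A bottom-up pass over the dominator tree finds the visible vertices and the map $\pc$ with its inverse. It also finds, for each visible $w$, the lowest common ancestor $\mu(w)$ of $D(w)$ in $T$. Then $w\in\Vis(t)$ if and only if $\mu(w)\preceq t$. We further compute the base and the number of every edge, the non-free edges entering each visible vertex, and the highest vertex $h(t)$ of each $\Vis(t)$.

By Lemma~\ref{lem:two}(i), a visible vertex $w$ lies in $W$ if and only if either $\mu(w)=t$, or $\mu(w)\preceq c$ for a child $c$ of $t$ and $w$ is higher than the vertices of $P(c)$. So membership in $W$ and in $Z$, and being a leader, are tested in constant time.

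\emph{The lists.} For a tree node $t$ of $T$, let
\[
Y(t)=\{w:\mu(w)=t\}\cup\{h(c):c\text{ a child of }t\}.
\]
Every leader lies in $Y(t)$. Indeed, if $w\in W$ and $\mu(w)\preceq c$, then $w\in\Vis(c)\setminus U(c)$. By Lemma~\ref{lem:basic}(iv), this subset of $W$ has the form $h(c),\pc(h(c)),\dots$, so only $h(c)$ can be a leader.

Let $E(t)$ list, with their owners and without repeating a pair,
\begin{itemize}
\item the slots of the children of $t$;
\item the edges entering $\pc(d)$, for each base $d$ of a non-free slot of a child;
\item the edges entering the vertices of $Y(t)$, except the free edges entering $h(t)$.
\end{itemize}
The excepted edges have their visible tails outside $\Vis(t)$, so they are never used for $t$. Hence $E(t)$ contains all usable slots of the children, the guards and the leaders.

By Lemmas~\ref{lem:pc} and~\ref{lem:two}, each child contributes $O(1)$ pairs of the first two kinds. The vertex $h(t)$ contributes at most two pairs of the third kind. A vertex in $Y(t)\setminus\{h(t)\}$ lies in no $Y(t')$ with $t'$ strictly above $t$, so each vertex is in such a set for at most one $t$. Therefore $\sum_t|E(t)|=O(|N|+|T|)$.

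\emph{Sorting.} Process $T$ in $O(\log n)$ phases. Phase $i$ handles, children first, the tree nodes $t$ with $2^i\le|L(t)|<2^{i+1}$. Such a vertex has at most one child in the same phase. So at the start of the phase, all but $O(1)$ pairs of each of its lists $E(t)$ are known.

Sort the known pairs of the whole phase together, by $t$ and then by edge number, using radix sort with radix $\lceil\sqrt{|N|}\rceil$. This takes time linear in their number plus $O(\sqrt{|N|})$. When $t$ is reached, insert the missing pairs in $O(|E(t)|)$ time. The total cost is $O(|N|+|T|+\sqrt{|N|}\log n)=O(|N|+|T|)$.

\emph{Finding $a$.} Take as items the children, the leaders other than $g$, and the guards. Discard the slots whose bases lie outside $W$. Withdraw the slots of the children and the leaders in the reverse order of the list, which is in order of decreasing base, and apply Lemma~\ref{lem:close}. If there is no selection at the start, then $t$ has no visible host. Otherwise, by Lemma~\ref{lem:vis}, $a$ is the base of the first slot whose withdrawal leaves no selection.

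\emph{Searching $I$.} If $\pc(a)\in Z$, add its at most three slots to the list. Take as items the children and those vertices of $Z$ that are leaders, guards, or equal to $\pc(a)$. These include $y_0$. For each of the at most two slots $e_0$ of $y_0$ with an invisible tail, proceed as follows.

Slots with bases in $Z$ are never withdrawn. Among the other slots, keep only those $e$ whose tail lies in the same tree of the invisible forest as the tail of $e_0$. Let $\lambda(e)$ be the lowest common ancestor of these two tails. For a vertex $v$ on the path from the top of this tree to the tail of $e_0$, the slot $e$ hangs from $v$ if and only if $v$ is $\lambda(e)$ or an ancestor of it.

Withdraw the slots $e$ in order of increasing depth of $\lambda(e)$. The edges hanging from the vertices $v$ of the path form nested intervals of the numbering, all containing $e_0$. So this order is obtained in linear time, by merging the part of the list before $e_0$ with the reverse of the rest.

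Apply Lemma~\ref{lem:close}. If there is no selection at the start, then the path contains no vertex of $I$. Otherwise its lowest vertex in $I$ is $\lambda(e)$, where $e$ is the first slot whose withdrawal leaves no selection. Such a slot exists, because $y_0$ eventually loses all its slots. If the two searches give comparable vertices of the invisible forest, we keep only the lower one.

\emph{Total.} Each $t$ requires at most three applications of Lemma~\ref{lem:close}, to $O(|E(t)|)$ pairs each, and $O(|E(t)|)$ further time. Summing over $t$ gives (i) and (ii). An item with a free slot and two non-free slots is a reticulation with a visible parent and two invisible parents, which gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{apt} B.~Aspvall, M.~F. Plass, R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Information Processing Letters} 8(3):121--123, 1979.

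\bibitem{bfc} M.~A. Bender, M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoretical Computer Science} 321(1):5--12, 2004.

\bibitem{bmw} M.~Bentert, J.~Mal\'{\i}k, M.~Weller. Tree containment with soft polytomies. In \emph{SWAT 2018}, LIPIcs vol.~101, pp.~9:1--9:14, 2018.

\bibitem{bw} M.~Bentert, M.~Weller. Tree containment with soft polytomies. \emph{Journal of Graph Algorithms and Applications} 25(1):417--436, 2021.

\bibitem{bs} M.~Bordewich, C.~Semple. Reticulation-visible networks. \emph{Advances in Applied Mathematics} 78:114--141, 2016.

\bibitem{bruchhold} S.~Bruchhold, M.~Weller. Exploiting low scanwidth to resolve soft polytomies. In \emph{SOFSEM 2026}, LNCS vol.~16448, pp.~332--346, 2026. arXiv:2511.20771.

\bibitem{dom} A.~L. Buchsbaum, L.~Georgiadis, H.~Kaplan, A.~Rogers, R.~E. Tarjan, J.~R. Westbrook. Linear-time algorithms for dominators and other path-evaluation problems. \emph{SIAM Journal on Computing} 38(4):1533--1573, 2008.

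\bibitem{crv} G.~Cardona, F.~Rossell\'o, G.~Valiente. Comparison of tree-child phylogenetic networks. \emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics} 6(4):552--569, 2009.

\bibitem{eis} S.~Even, A.~Itai, A.~Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM Journal on Computing} 5(4):691--703, 1976.

\bibitem{gunawan} A.~D.~M. Gunawan. Solving the tree containment problem for reticulation-visible networks in linear time. In \emph{AlCoB 2018}, LNCS vol.~10849, pp.~24--36, 2018.

\bibitem{gdz} A.~D.~M. Gunawan, B.~DasGupta, L.~Zhang. Locating a phylogenetic tree in a reticulation-visible network in quadratic time. In \emph{RECOMB 2016}. arXiv:1603.08655.

\bibitem{ht} D.~Harel, R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM Journal on Computing} 13(2):338--355, 1984.

\bibitem{huson} D.~H. Huson, R.~Rupp, C.~Scornavacca. \emph{Phylogenetic Networks: Concepts, Algorithms and Applications}. Cambridge University Press, 2010.

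\bibitem{iss} L.~van Iersel, C.~Semple, M.~Steel. Locating a tree in a phylogenetic network. \emph{Information Processing Letters} 110(23):1037--1043, 2010.

\bibitem{jm} R.~Janssen, Y.~Murakami. On cherry-picking and network containment. \emph{Theoretical Computer Science} 856:121--150, 2021.

\bibitem{kanj} I.~A. Kanj, L.~Nakhleh, C.~Than, G.~Xia. Seeing the trees and their branches in the network is hard. \emph{Theoretical Computer Science} 401(1--3):153--164, 2008.

\bibitem{uz} E.~Ugurlu, L.~Zhang. Algorithms for Soft Tree Containment on Tree-Child Networks. arXiv:2611.11236, 2026.

\bibitem{weller} M.~Weller. Linear-time tree containment in phylogenetic networks. In \emph{RECOMB-CG 2018}, LNCS vol.~11183, pp.~309--323, 2018. arXiv:1702.06364.

\end{thebibliography}
\end{document}
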